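\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ure}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\ombar}{\overline\Omega}
\newcommand{\tmax}{T_{\max}}
\newcommand{\as}{\alpha_\star}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{Optimal pointwise bounds near blow-up in quasilinear fully parabolic Keller--Segel systems}
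\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study nonnegative radial solutions of
\[
 u_t=\nabla\cdot(D(u,v)\nabla u-S(u,v)\nabla v),\qquad v_t=\Delta v-v+u
\]
in a ball in $\R^n$, $n\ge2$, for coefficients modelled on $D=(u+1)^{m-1}$ and $S=u(u+1)^{q-1}$. For all $m,q\in\R$ with $-1<m-q\le\frac{n-2}n$ we prove that
\[
 u(x,t)\le C|x|^{-\frac{2(n-1)}{m-q+1}},
\]
with $C$ independent of time and uniform over a natural class of initial data. For $q>0$, the only case in which finite-time blow-up can occur, the exponent in this uniform estimate is optimal. For the classical system it equals $2(n-1)$, whereas the estimate was previously known for exponents larger than $n(n-1)$. Finite-time blow-up solutions possess a blow-up profile whenever $m-q\ge-1$, and the number $-1$ cannot be lowered.\\[2pt]
\textbf{Key words:} blow-up profile; optimal pointwise estimate; nonlinear diffusion; chemotaxis\\
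\textbf{AMS Classification (2020):} 35B44 (primary); 35B45, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}
How singular can a radial solution of the chemotaxis system
\begin{equation}\label{KS}\tag{KS}
 \begin{cases}
 u_t=\nabla\cdot(D(u,v)\nabla u-S(u,v)\nabla v)&\text{in }\Omega\times(0,T),\\
 v_t=\Delta v-v+u&\text{in }\Omega\times(0,T),\\
 (D(u,v)\nabla u-S(u,v)\nabla v)\cdot\nu=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),\\
 u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Omega
 \end{cases}
\end{equation}
become? Throughout the paper, $\Omega=B_R(0)\subset\R^n$ with $n\ge2$ and $R>0$.

For the prototypes
\begin{equation}\label{proto}
 D=(u+1)^{m-1},\qquad S=u(u+1)^{q-1},\qquad m,q\in\R,
\end{equation}
all solutions are bounded if $m-q>\frac{n-2}n$ \cite{TW}, and some are unbounded if $m-q<\frac{n-2}n$ \cite{W10}. Finite-time blow-up requires $q>0$ \cite{W19}. It has been established for the classical system $m=q=1$ \cite{HV,W13} and for large parts of the supercritical range \cite{CS12,CS15,CF25}.

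The spatial shape of the singularity is well understood for radially decreasing solutions of certain parabolic--elliptic simplifications \cite{SW,ChS,XZM}. For \eqref{KS} with $m=q=1$, Winkler \cite{W20} proved that radial solutions obey $u\le C|x|^{-\alpha}$ for each $\alpha>n(n-1)$ and converge to a profile at the blow-up time. Fuest \cite{F20} obtained the same conclusions for quasilinear systems under the conditions
\begin{equation}\label{old}
 -\frac1n<m-q\le\frac{n-2}n,\qquad m>\frac{n-2}n,\qquad \alpha>\underline\alpha\defs\frac{n(n-1)}{(m-q)n+1}.
\end{equation}
He conjectured that the second condition can be dropped, possibly at the cost of a time-dependent constant, and left open whether $\underline\alpha$ is optimal when $m-q<\frac{n-2}n$. Smaller exponents were derived in \cite{F22} for solutions which are assumed to stay bounded in some $L^p(\Omega)$ with $p>1$. The unconditional exponent $\underline\alpha$ is the one used in the blow-up proof of \cite{CF25}.

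\paragraph{Main results.}
By a \emph{radial solution} we mean a nonnegative, radially symmetric classical solution $(u,v)\in(C^0(\ombar\times[0,T))\cap C^{2,1}(\ombar\times(0,T)))^2$ of \eqref{KS} with $v_0\in W^{1,\infty}(\Omega)$. We always assume $D,S\in C^1([0,\infty)^2)$ and $D\ge0$, and we use the conditions
\begin{alignat}{2}
 &D(\rho,\sigma)\ge K^{-1}\rho^{m-1},\quad |S(\rho,\sigma)|\le K\rho^q&&\qquad\text{for }\rho\ge1,\ \sigma\ge0,\label{H1}\\
 &\rho|S_\rho(\rho,\sigma)|+(1+\sigma)|S_\sigma(\rho,\sigma)|\le K\rho^q&&\qquad\text{for }\rho\ge1,\ \sigma\ge0.\label{H2}
\end{alignat}
Both hold for \eqref{proto}. The initial data are measured by
\begin{equation}\label{data}
 \intom u_0\le M,\qquad u_0(x)\le L|x|^{-\alpha},\qquad |\nabla v_0(x)|\le L|x|^{1-n}\quad\text{a.e.\ in }\Omega.
\end{equation}

\begin{theorem}\label{th:upper}
Let $K,L,M>0$, let $m,q\in\R$ satisfy $-1<m-q\le\frac{n-2}n$, and let
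\[
 \alpha\ge\as\defs\frac{2(n-1)}{m-q+1}.
\]
Then there is $C>0$ with the following property. Assume \eqref{H1} and \eqref{data}, and in the endpoint case $\alpha=\as>n$ assume also \eqref{H2}. Then for each $T\in(0,\infty]$, every radial solution satisfies
\begin{equation}\label{main}
 u(x,t)\le C|x|^{-\alpha}\qquad\text{and}\qquad|\nabla v(x,t)|\le C|x|^{1-n}\ln(\ure+|x|^{n-\alpha})
\end{equation}
for all $x\in\ombar\setminus\{0\}$ and $t\in(0,T)$.
\end{theorem}

\begin{remark}
For $-\frac1n<m-q<\frac{n-2}n$ we have $\as<\underline\alpha$. For $m-q=\frac{n-2}n$ both numbers equal $n$, and the gain is the endpoint. No condition on $m$ alone appears, so the conjecture from \cite{F20} holds, even with a time-independent constant. The upper bound on $D$ imposed in \cite{F20} is not needed either.
\end{remark}

Blow-up profiles exist in this range and also on its boundary $m-q=-1$.

\begin{theorem}\label{th:profile}
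Let $-1\le m-q\le\frac{n-2}n$, assume \eqref{H1} and $D>0$, and if $m-q=-1$ assume also \eqref{H2}. For every radial solution with $T<\infty$ there are $U,V\in C^2(\ombar\setminus\{0\})$ such that
\[
 u(\cdot,t)\to U\quad\text{and}\quad v(\cdot,t)\to V\qquad\text{in }C^2_{\mathrm{loc}}(\ombar\setminus\{0\})\text{ as }t\nearrow T.
\]
If $m-q>-1$, then $U$ and $\nabla V$ obey \eqref{main} for every $\alpha$ admitted in Theorem~\ref{th:upper}. If $m-q=-1$, then $U(x)\le\exp\exp(C|x|^{2-2n})$ for some $C>0$.
\end{theorem}

The next result shows that Theorem~\ref{th:upper} becomes false immediately below $\as$.

\begin{theorem}\label{th:sharp}
Let $D,S$ be given by \eqref{proto} with $q>0$, $m>-1$ and $m-q<\frac{n-2}n$, and let
\begin{equation}\label{range}
 \frac2{q+1-|m|}<\alpha<\frac{2(n-1)}{(m-q+1)_+}\in(0,\infty].
\end{equation}
For all $L,M,C>0$ there are smooth initial data fulfilling \eqref{data} whose radial solution satisfies $u(x,t)>C|x|^{-\alpha}$ at some point $(x,t)$. If $m<1$ or $m=q=1$, one can take $v_0\equiv0$.
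\end{theorem}

Finally, the range in Theorem~\ref{th:profile} cannot be enlarged.

\begin{prop}\label{pr:sphere}
Let $D,S$ be given by \eqref{proto} with $q=1$ and $m-q<-1$. Then there is a radial solution which blows up in finite time while $u$ stays bounded in $B_{R/8}(0)$.
\end{prop}

\begin{remark}
(i) The interval \eqref{range} is never empty, and $m>-1$ is automatic if $q>0$ and $m-q\ge-1$. Hence for every $q>0$ the exponent $\as$ is optimal when $-1<m-q<\frac{n-2}n$, and for $m-q=-1$ the uniform estimate fails for all large $\alpha$. For $m-q=\frac{n-2}n$, optimality of $\as=n$ is known from \cite{Fr}, as noted in \cite{F20}.

(ii) Theorem~\ref{th:sharp} concerns estimates which, like those in \cite{F20}, are uniform over a class of data. We do not claim that an individual profile $U$ is as singular as $|x|^{-\as}$, nor that $\as$ is optimal for $q\le0$. If $m\ge1$ and $(m,q)\ne(1,1)$, the functions $v_0$ in our examples satisfy \eqref{data} but are not bounded in $W^{1,\infty}(\Omega)$ uniformly.
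\end{remark}

\paragraph{Plan of the paper.}
The number $\as$ comes from thin shells. A shell of unit mass with radius $r$, thickness $\lambda$ and density $h$ has $h\lambda r^{n-1}\approx1$. Diffusion and taxis balance when $h^m/\lambda\approx h^qr^{1-n}$, that is, when $h\approx r^{-\as}$. For the parabolic--elliptic system with $m=q=1$, this is the scaling of the collapsing rings in \cite{HMV,CGMN}.

To capture this one-dimensional mechanism, we replace the weighted Moser iteration of \cite{F20} by a two-point maximum principle for the accumulated mass function of \cite{JL}. Doubling the space variable is Kruzhkov's method \cite{Kr}; see also \cite{AC}. From Kiselev, Nazarov and Volberg \cite{KNV} we take the doubly logarithmic modulus and the idea of estimating the oscillation of a nonlocal drift by the very bound being propagated. Section~\ref{s:signal} provides the estimates for $\nabla v$. Theorem~\ref{th:upper} is proved in Section~\ref{s:upper} and Theorem~\ref{th:profile} in Section~\ref{s:profile}. In Section~\ref{s:sharp} we show that a shell of density $r^{-\alpha}$ is compressed by an arbitrarily large factor before anything happens at the origin.

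The line $m-q=-1$ is critical for the one-dimensional system, cf.\ \cite{CF26}. Accordingly, the proof of Proposition~\ref{pr:sphere} in the appendix uses a virial argument in the spirit of the one-dimensional result \cite{CL}. Blow-up on spheres in quasilinear Keller--Segel systems has been considered before (see the references in \cite{HNS}), and we claim no priority for the phenomenon.

\section{Size and oscillation of the signal gradient}\label{s:signal}
We write $r=|x|$ and associate with a radial solution the functions
\[
 w(r,t)\defs\int_0^r\rho^{n-1}u(\rho,t)\dd\rho,\qquad z(r,t)\defs r^{n-1}v_r(r,t).
\]
With $\cL\defs\partial_r^2-\frac{n-1}r\partial_r$, integration of the first equation gives
\begin{equation}\label{weq}
 w_t=D(u,v)\cL w-S(u,v)z,\qquad w_t(R,t)=z(R,t)=0.
\end{equation}
Note that $\cL r^n=0$ and $\cL r^{n-1}<0$. Whenever we use comparison on an interval starting at $r=0$, the functions are ordered at $r=0$, so the singular coefficient of $\cL$ is harmless. The letter $C$ denotes constants which may change from line to line.

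Let $\ure^{t\Delta}$ be the Neumann heat semigroup in $\Omega$. Its kernel satisfies
\begin{equation}\label{gauss}
 |\nabla_x^k\Gamma(x,y,t)|\le C\ure^tt^{-\frac{n+k}2}\ure^{-\frac{|x-y|^2}{Ct}},\qquad k\in\{0,1,2\},\quad x,y\in\ombar,\quad t>0.
\end{equation}
For $t\le1$ this is classical \cite{EI,Mo}, and for $t>1$ it follows from the semigroup property. For continuous $g\ge0$ and a given time $t$ we put
\[
 \cP g(\cdot,t)\defs\int_0^t\ure^{\tau(\Delta-1)}g(\cdot,t-\tau)\dd\tau,\qquad g^*(x,\rho)\defs\sup_{0\le s\le t}\int_{\Omega\cap B_\rho(x)}g(\cdot,s).
\]

\begin{lemma}\label{lm:pot}
There is $C=C(n,R)$ such that, at time $t$ and for $x,x'\in\ombar$,
\begin{gather}
 |\nabla\cP g(x)|\le C\int_0^\infty g^*(x,\rho)\frac{\dd\rho}{\rho^n},\label{P1}\\
 |\nabla\cP g(x)-\nabla\cP g(x')|\le C\int_0^\infty\min\Big\{1,\frac{|x-x'|}\rho\Big\}\big(g^*(x,\rho)+g^*(x',\rho)\big)\frac{\dd\rho}{\rho^n},\label{P2}\\
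 |\nabla\cP g(x)|\le C\sqrt t\,\sup g,\qquad\cP g(x)\le C\sqrt t\,\sup_{\rho>0}\rho^{1-n}g^*(x,\rho).\label{P3}
\end{gather}
If $g$ is radial, then also
\begin{equation}\label{cone}
 g^*(x,\rho)\le C\Big(\frac\rho{|x|+\rho}\Big)^{n-1}g^*(0,|x|+\rho).
\end{equation}
\end{lemma}
\begin{proof}
By the layer cake formula,
\[
 \intom\ure^{-\frac{|x-y|^2}{C\tau}}g(y,t-\tau)\dd y\le\int_0^\infty\frac{2\rho}{C\tau}\ure^{-\frac{\rho^2}{C\tau}}g^*(x,\rho)\dd\rho.
\]
Together with \eqref{gauss}, integration in $\tau$ yields \eqref{P1} and \eqref{P3}. The same computation gives \eqref{P2}, because
\[
 |\nabla_x\Gamma(x,y,\tau)-\nabla_x\Gamma(x',y,\tau)|\le C\ure^\tau\min\Big\{1,\frac{|x-x'|}{\sqrt\tau}\Big\}\tau^{-\frac{n+1}2}\Big(\ure^{-\frac{|x-y|^2}{C\tau}}+\ure^{-\frac{|x'-y|^2}{C\tau}}\Big)
\]
by \eqref{gauss} and, if $|x-x'|\le\sqrt\tau$, the mean value theorem. For $\rho\le|x|/2$, the ball $B_\rho(x)$ is seen from the origin under a solid angle of at most $C(\rho/|x|)^{n-1}$, which implies \eqref{cone}. For larger $\rho$, \eqref{cone} is trivial.
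\end{proof}

We decompose
\[
 z=z^0+r^{n-1}\partial_r\cP u,\qquad z^0\defs r^{n-1}\partial_r\ure^{t(\Delta-1)}v_0.
\]
The function $z^0$ solves $z^0_t=\cL z^0-z^0$ and vanishes at $r=0$ and $r=R$. Hence \eqref{data} implies $|z^0|\le L$. Indeed, this follows by comparison if $v_{0r}\in C_c^\infty((0,R))$, and in general by uniform approximation of $v_0$ by such functions obeying the same gradient bound.

In the rest of this section and in the next one, we fix a radial solution and assume \eqref{H1} and \eqref{data}. Thus $0\le w\le\mu\defs M/|\partial B_1(0)|$. For $0<\delta\le a\le R/2$ we use the local length scale
\[
 \lambda(r)\defs\delta\Big(1-\frac ar\Big)^2,\qquad r\ge a.
\]

\begin{lemma}\label{lm:z}
There is $C=C(n,R,L,M)$ such that the following holds. If $\lambda w_r\le2$ in $(a,R]\times[0,t]$, then for $r,r'\in(a,R]$ with $|r-r'|\le\frac{r-a}2$,
\[
 |z(r,t)|\le C\ln\Big(\ure+\frac r{\lambda(r)}\Big),\qquad|z(r,t)-z(r',t)|\le C\ln\Big(\ure+\frac{|r-r'|}{\lambda(r)}\Big).
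\]
\end{lemma}
\begin{proof}
As $|z^0|\le L$, only $\cP u$ has to be considered. Write $\lambda=\lambda(r)$ and let $x,x'$ lie on one ray, with $|x|=r$ and $|x'|=r'$. If $|r''-r|\le\frac34(r-a)$, then $r''\ge r/4$ and $\lambda(r'')\ge\lambda/49$, so that $u(r'',\cdot)\le Cr^{1-n}/\lambda$. We use this for $\rho\le\frac{r-a}4$, and we use \eqref{cone} for all $\rho$. Since $\lambda\le r-a$, we obtain
\[
 (r/\rho)^{n-1}\big(u^*(x,\rho)+u^*(x',\rho)\big)\le C\min\big\{\rho/\lambda,\,1,\,(r/\rho)^{n-1}\big\}\qquad\text{for all }\rho>0.
\]
Now \eqref{P1} and \eqref{P2} give
\begin{align*}
 r^{n-1}\big(|\nabla\cP u(x)|+|\nabla\cP u(x')|\big)&\le C\ln(\ure+r/\lambda),\\
 r^{n-1}|\nabla\cP u(x)-\nabla\cP u(x')|&\le C\ln(\ure+|r-r'|/\lambda).
\end{align*}
It remains to note that, by concavity of the logarithm,
\[
 |r^{n-1}-(r')^{n-1}|\,|\nabla\cP u(x')|\le C\frac{|r-r'|}r\ln\Big(\ure+\frac r\lambda\Big)\le C\ln\Big(\ure+\frac{|r-r'|}\lambda\Big).\qedhere
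\]
\end{proof}

\section{Upper estimates for the cell density}\label{s:upper}
Let $\gamma\defs m-q+1\in[0,2-\frac2n]$. For $\kappa\ge1$ we define
\[
 f(d)\defs\frac1\kappa\ln\big(1+\ln(1+\kappa d)\big),\qquad d\ge0.
\]
This function is increasing, concave and unbounded, with $f(0)=0$, $f'(0)=1$ and
\begin{equation}\label{Lambda}
 \Lambda(d)\defs-\frac{f''(d)}{f'(d)^2}=\kappa\big(2+\ln(1+\kappa d)\big)\ge\max\{2,\kappa\ln(\ure+d)\}.
\end{equation}
We put $d_\star\defs f^{-1}(\mu)$ and $P\defs1/f'(d_\star)=\exp(\ure^{\kappa\mu}-1+\kappa\mu)$, so that $P\ge1+d_\star$.

The following alternative is the core of the argument.

\begin{lemma}\label{lm:two}
There are $c_0\in(0,1)$ and $C_0>0$, depending only on $n,R,m,q,K,L,M$, with the following property. Let $\kappa\ge1$, $a\in(0,\frac R2]$ and
\begin{equation}\label{small}
 0<\delta\le c_0aP^{-2},\qquad w_r(\cdot,0)\le\frac1{P\delta}\quad\text{in }[a,R].
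\end{equation}
Then either $\lambda w_r<2$ in $(a,R]\times[0,T)$, or there is $r_1\in(a,R)$ such that $Y\defs r_1/\lambda(r_1)$ satisfies
\begin{equation}\label{alt}
 \kappa r_1^{2n-2}\Big(\frac Y{Pr_1^n}\Big)^\gamma\le C_0\ln(\ure+Y).
\end{equation}
If \eqref{H2} holds, the right-hand side of \eqref{alt} can be replaced by $C_0$.
\end{lemma}
\begin{proof}
\emph{Step 1: A positive maximum.}
For $a<r_1\le r_2\le R$ let
\[
 d(r_1,r_2)\defs\int_{r_1}^{r_2}\frac{\dd r}{\lambda(r)},\qquad F(r_1,r_2,t)\defs w(r_2,t)-w(r_1,t)-f(d(r_1,r_2)).
\]
By \eqref{small} and $\lambda\le\delta$, we have $w(r_2,0)-w(r_1,0)\le\min\{\mu,d/P\}\le f(d)$. Hence $F\le0$ at $t=0$, and also $\lambda w_r\le1$ there.

Suppose the first alternative fails. Since $\lambda w_r$ is continuous on $[a,R]\times[0,T)$, there is a first time $t_0>0$ at which it takes the value $2$. As $f'(0)=1$, the function $F(\cdot,\cdot,t_0)$ is then positive somewhere near the diagonal. Wherever $F>0$, we have $d<d_\star$. Since $1/\lambda$ is not integrable at $a$, along such points $r_1\to a$ forces $r_2\to a$ and thus $F\to0$. Therefore the positive supremum of $F$ over $t\le t_0$ is attained, at a point with $a<r_1<r_2\le R$ and $t>0$.

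From now on, $d=d(r_1,r_2)$, and an index $i$ denotes evaluation at $(r_i,t)$. We have $d\le P$ and $f'(d)\ge1/P$, and Lemma~\ref{lm:z} is applicable.

\emph{Step 2: The two radii are close.}
Note that $Y\ge1$ and
\[
 \frac{\lambda_1d}{r_1-a}=d\sqrt{\frac\delta{r_1Y}}\le\sqrt{\frac{c_0}Y}.
\]
On $[r_1,r_1+\frac{r_1-a}2]$ we have $\lambda\le3\lambda_1$. If $c_0<\frac1{36}$, it follows that $r_2$ lies in this interval, and hence $r_2-r_1\le3\lambda_1d$. Lemma~\ref{lm:z} gives
\begin{equation}\label{zz}
 Z\defs|z_1|\le C\ln(\ure+Y),\qquad|z_1-z_2|\le C\ln(\ure+d).
\end{equation}
As $Y^{-1/2}\ln(\ure+Y)$ is bounded, we can decrease $c_0$ so that
\begin{equation}\label{close}
 (1+Z)(r_2-r_1)\le\frac{r_1-a}2.
\end{equation}

\emph{Step 3: The differential inequality.}
At $r_1$, maximality yields $w_r=p\defs f'(d)/\lambda_1$ and $w_{rr}\ge-(f''(d)+f'(d)\lambda'(r_1))/\lambda_1^2$. Since $\lambda'+\frac{n-1}r\lambda\le(n+1)\frac\delta a$, we find for $c_0\le\frac1{n+1}$ that
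\[
 (\cL w)_1\ge p^2\Big(\Lambda(d)-\frac{(n+1)\delta P}a\Big)\ge\frac12p^2\Lambda(d).
\]
If $r_2<R$, then likewise $w_r=f'(d)/\lambda_2>0$ and $w_{rr}\le(f''(d)-f'(d)\lambda'(r_2))/\lambda_2^2\le0$ at $r_2$, so that $(w_t)_2\le-S_2z_2$ by \eqref{weq}. If $r_2=R$, both sides of the last inequality vanish. From $F_t\ge0$ we infer
\[
 \tfrac12D_1p^2\Lambda(d)\le S_1z_1-S_2z_2.
\]
Whenever $r_i<R$, we have $u_i=f'(d)/(\lambda_ir_i^{n-1})\ge1/(P\delta R^{n-1})\ge1$, provided $c_0\le R^{-n}$. Thus \eqref{H1}, \eqref{Lambda} and $p=r_1^{n-1}u_1$ give
\begin{equation}\label{key}
 \kappa\ln(\ure+d)\,r_1^{2n-2}u_1^{m+1}\le2K(S_1z_1-S_2z_2),\qquad u_1\ge\frac Y{Pr_1^n}.
\end{equation}
If $r_2=R$, then $z_2=0$. By \eqref{zz}, the right-hand side in \eqref{key} is then at most $Cu_1^q\ln(\ure+d)$, and both assertions follow.

Let therefore $r_2<R$. Since $0\le\lambda'/\lambda\le\frac2{r-a}$, \eqref{close} shows that
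\begin{equation}\label{uu}
 0\le\ln\frac{u_1}{u_2}=\ln\frac{\lambda_2r_2^{n-1}}{\lambda_1r_1^{n-1}}\le(n+1)\frac{r_2-r_1}{r_1-a}\le\frac{n+1}{2(1+Z)}.
\end{equation}
In particular $|S_1|+|S_2|\le Cu_1^q$, and by \eqref{zz},
\begin{equation}\label{SS}
 S_1z_1-S_2z_2\le Cu_1^q\ln(\ure+d)+|S_1-S_2|Z.
\end{equation}
Together with \eqref{key} and the bound for $Z$ in \eqref{zz}, this proves \eqref{alt}.

\emph{Step 4: Removing the logarithm.}
Assume \eqref{H2}. In view of \eqref{key} and \eqref{SS}, it suffices to show $|S_1-S_2|Z\le Cu_1^q\ln(\ure+d)$. This is clear if $Z\le C_1\ln(\ure+d)$, where $C_1\ge2$ is a constant to be fixed. Otherwise put $l\defs Z(r_2-r_1)$. By \eqref{close} and Lemma~\ref{lm:z}, for $r\le R$ with $|r-r_1|\le l$,
\[
 |z(r,t)-z_1|\le C\ln(\ure+3Zd)\le C\ln(3Z)+C\ln(\ure+d)\le\frac Z2,
\]
provided $C_1$ is large enough. Since $z(R,t)=0$, we conclude that $r_1+l<R$. Moreover, on $[r_1-l,r_1+l]$ the derivative $v_r$ has a fixed sign and $|v_r|$ is comparable to $Zr_1^{1-n}$.

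The interval $[r_1,r_2]$ has distance at least $l/2$ from both points $r_1\pm l$. As $v\ge0$, it follows that $v\ge lZr_1^{1-n}/C$ on $[r_1,r_2]$, whence
\[
 \Big|\ln\frac{1+v_1}{1+v_2}\Big|\le C\frac{r_2-r_1}l=\frac CZ.
\]
Combined with \eqref{uu} and \eqref{H2}, this gives $|S_1-S_2|\le Cu_1^q/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We take $\kappa=1$, so that $P$ is a fixed constant. Given $a\in(0,\frac R2]$, let $\delta\defs\eps a^{\alpha-n+1}$. Since $\alpha\ge\as\ge n$ and $w_r(\cdot,0)\le La^{n-1-\alpha}$ in $[a,R]$, condition \eqref{small} holds for all sufficiently small $\eps\in(0,1)$, independently of $a$.

Suppose the second alternative of Lemma~\ref{lm:two} occurs. Then
\[
 Y\ge\frac{r_1}\delta\ge\frac{r_1^{n-\alpha}}\eps\ge\frac{R^{n-\alpha}}\eps\qquad\text{and}\qquad Y\le Cr_1^{n-\as}\ln^{1/\gamma}(\ure+Y).
\]
If $\alpha>\as$ or $\as=n$, then $\as-n=\vartheta(\alpha-n)$ for some $\vartheta\in[0,1)$. Thus $Y\le CY^\vartheta\ln^{1/\gamma}(\ure+Y)$, so $Y\le C$, which is impossible for small $\eps$. If $\alpha=\as>n$, then \eqref{H2} removes the logarithm. We get $Y\le C\eps Y$, which is again impossible for small $\eps$.

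Hence, for a fixed $\eps$, we have $\lambda w_r<2$ in $(a,R]\times[0,T)$. Since $\lambda(2a)=\delta/4$, this inequality and Lemma~\ref{lm:z} yield \eqref{main} for $|x|=2a$.
\end{proof}

The parameter $\kappa$ serves to treat the borderline case.

\begin{lemma}\label{lm:crit}
Let $m-q=-1$ and assume \eqref{H1} and \eqref{H2}. For each radial solution there is $C>0$ such that $u$ and $|\nabla v|$ are bounded by $\exp\exp(C|x|^{2-2n})$ for all $t\in(0,T)$.
\end{lemma}
\begin{proof}
The data fulfil \eqref{data} for some $L,M$ and $\alpha=n$. Take $\kappa\defs1+C_0a^{2-2n}$ and $\delta\defs\eps aP^{-2}$. As $u_0$ is bounded, \eqref{small} holds for some $\eps>0$ independent of $a$. The second alternative of Lemma~\ref{lm:two} would mean $\kappa r_1^{2n-2}\le C_0$, which is false. Thus $u(2a,t)\le Ca^{-n}P^2$, and Lemma~\ref{lm:z} gives $|z(2a,t)|\le C\ln(\ure+P)$.
\end{proof}

\section{Convergence to blow-up profiles}\label{s:profile}
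As in \cite{W20,F20}, profiles are obtained from local bounds by parabolic regularity theory. Since $D$ and $S$ are merely of class $C^1$, we carry out the last regularity step for the flux.

\begin{proof}[Proof of Theorem~\ref{th:profile}]
All bounds in this proof are meant on the sets $[a,R]\times[\frac T2,T)$, $a\in(0,R)$. By Theorem~\ref{th:upper} or Lemma~\ref{lm:crit}, $u$ and $v_r$ are bounded. So is $v$, because $\intom v\le\max\{\intom v_0,\intom u_0\}$. Hence $D(u,v)$ lies between two positive constants.

We use the local linear estimates up to the boundary from \cite[Chapters~IV and~VI]{Li}. The De Giorgi--Nash--Moser estimate gives a parabolic H\"older bound for $u$. Schauder estimates for the second equation in \eqref{KS}, and then for the Dirichlet problem \eqref{weq}, give H\"older bounds for $v_r,v_{rr},v_t$ and $u_r$.

The flux $j\defs Du_r-Sv_r$ satisfies $j(R,t)=0$ and $u_t=j_r+\frac{n-1}rj$. In the sense of distributions,
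\[
 j_t=(Du_t-Sv_t)_r+(D_\sigma+S_\rho)(u_rv_t-u_tv_r).
\]
This identity is elementary for smooth functions $u,v$ and extends to $C^1$ functions by approximation. Thus $j_t=(Dj_r+g_1)_r+g_2j_r+g_3$, where $D$ and $g_1$ obey H\"older bounds and $g_2,g_3$ are bounded. The Schauder estimate for equations in divergence form gives a H\"older bound for $j_r$. Consequently,
\[
 u_{rr}=\frac{j_r-D_\rho u_r^2-D_\sigma u_rv_r+(Sv_r)_r}D
\]
is uniformly continuous. So $u$, $v$ and their first two radial derivatives extend continuously to $t=T$, and the pointwise estimates carry over to the limit.
\end{proof}

\section{Optimality of the exponent}\label{s:sharp}
We now assume the hypotheses of Theorem~\ref{th:sharp} and write $\Phi(u)\defs\int_0^uD$. For smooth nonnegative radial data vanishing near $\partial\Omega$, there is a smooth radial solution on a maximal interval $[0,\tmax)$, and $u$ is unbounded if $\tmax<\infty$ (see \cite{Am,TW}).

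Fix $L,M>0$ and an arbitrary $A\ge2$. For small $a>0$ set
\[
 \ell\defs\ln\frac1a,\quad h\defs L(2a)^{-\alpha},\quad\lambda\defs\ell^2h^{\frac{m-q-1}2},\quad\mu\defs h\lambda a^{n-1},\quad t_*\defs\ell^5h^{-q}.
\]
Thus $\lambda$ is now a number. In this section, constants may depend on all fixed parameters but not on $a$, and $o(1)$ refers to $a\to0$, uniformly in space and time. We call a quantity \emph{negligible} if it is $O(a^\eps)$ for some $\eps>0$. By \eqref{range}, $q>0$ and $m>-1$, the quantities
\begin{equation}\label{negl}
 \mu,\quad\frac1h,\quad t_*,\quad\frac\lambda a,\quad\frac{t_*h^{m_+}}{ah\lambda}=\frac{\ell^3}{a}h^{-\frac{q+1-|m|}2},\quad\frac{\sqrt{t_*}}{h\lambda}=\ell^{\frac12}h^{-\frac{m+1}2}
\end{equation}
are negligible, and they remain so when multiplied by powers of $\ell$.

Choose $\chi\in C^\infty(\R;[0,1])$ with $\{\chi>0\}=(0,2)$ and $\int_\R\chi=1$. Choose also $\eta\in C^\infty([0,R];[0,1])$ with $\eta=1$ on $[0,\frac R2]$ and $\eta=0$ near $R$. We define
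\[
 \xi\defs\frac{r^n-a^n}{na^{n-1}\lambda},\qquad u_0\defs h\chi(\xi),\qquad v_0(r)\defs B\int_r^R\rho^{1-n}w(\rho,0)\eta(\rho)\dd\rho,
\]
where $B\defs0$ if $m<1$ or $m=q=1$, and $B\defs\ell^2$ otherwise. Then $u_0$ is supported in $\{a\le r\le a+2\lambda\}$, $w(R,\cdot)=\mu$, and \eqref{data} holds for small $a$. Let
\[
 t_0\defs\sup\{t<\min\{t_*,\tmax\}:u<Ah\text{ in }\ombar\times[0,t]\}.
\]
Then $t_0<\tmax$. We will show that $t_0<t_*$, and that the level $Ah$ is not reached near the origin.

For $t\le t_0$, \eqref{cone} gives $u^*(x,\rho)\le C\min\{h\rho^n,\mu(\rho/r)^{n-1},\mu\}$. By \eqref{P1} and by comparison, respectively,
\begin{equation}\label{zrough}
 r^{n-1}|\partial_r\cP g|\le C\mu\ell\quad\text{for radial }g\text{ with }0\le g\le u,\qquad|z^0|\le B\mu\min\{1,(r/a)^n\}.
\end{equation}

\begin{lemma}\label{lm:origin}
For small $a$ and all $t\le t_0$,
\begin{equation}\label{origin}
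 w(2a,t)\ge(1-o(1))\mu,\qquad\int_0^Ru(r,t)\dd r\le Ch\lambda,\qquad\cP u\le Ch\lambda\sqrt t,
\end{equation}
and $u(r,t)\le(1+o(1))h$ for $r\le a/4$.
\end{lemma}
\begin{proof}
\emph{Step 1: Little mass leaves the shell.}
Take a radial cutoff $\varphi\ge0$ which vanishes for $0.9a\le r\le1.1a$, equals $1$ for $r\notin(\frac a2,2a)$, and satisfies $|\nabla^k\varphi|\le Ca^{-k}$ for $k\le2$. We have $\Phi(u)\le C\ell h^{m_+}$ and $|z|\le C\mu\ell^2$. Moreover, $S(u)\le Ch^q(\frac{1+u}h)^{\min\{q,1\}}$ and $\int_{a/2}^{2a}u\dd r\le Ch\lambda$. By Jensen's inequality,
\begin{align*}
 \ddt\int_0^Rr^{n-1}u\varphi\dd r&=\int_0^R\big(r^{n-1}\Phi(u)\Delta\varphi+S(u)z\varphi_r\big)\dd r\\
 &\le C\ell h^{m_+}a^{n-2}+C\mu\ell^2h^q\Big(\frac1h+\frac\lambda a\Big)^{\min\{q,1\}}.
\end{align*}
By \eqref{negl}, both $w(\frac a2,t)/\mu$ and $1-w(2a,t)/\mu$ are therefore negligible.

\emph{Step 2: A barrier near the origin.}
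Put $h_1\defs\mu a^{-n}=h\lambda/a$ and $\eps\defs\ell^{-7n-1}$. We claim that
\begin{equation}\label{bar}
 w<\eps h_1\Big(1+\frac t{t_*}\Big)(r^n+\lambda^n)\qquad\text{in }[0,\tfrac a2]\times[0,t_0].
\end{equation}
This holds for $t=0$, for $r=0$ and, by Step~1, for $r=\frac a2$. Suppose that $(r,t)$ is a point of first contact. Up to this time, $w(\rho,\cdot)\le C\min\{h_1(\rho+\lambda)^n,\mu\}$ for all $\rho\le R$. We apply \eqref{P2} with $x'=-x$ and use \eqref{cone}, obtaining
\begin{align*}
 r^{n-1}|\partial_r\cP u|&\le C\int_0^r\min\{hr^{n-1}\rho,h_1(r+\lambda)^n\}\frac{\dd\rho}\rho+Cr^n\int_r^\infty\min\{h_1(\rho+\lambda)^n,\mu\}\frac{\dd\rho}{\rho^{n+1}}\\
 &\le C\ell h_1(r^n+\lambda^n).
\end{align*}
With \eqref{zrough}, this gives $|z|\le C\ell^2h_1(r^n+\lambda^n)$. At the contact point we have $\cL w\le0$ and $u\le2nh_1$. Hence \eqref{weq} implies $\eps\le C\ell^2t_*(1+h_1)^q$. The right-hand side is negligible, a contradiction.

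From \eqref{bar} we get $w\le C\min\{hr^n,h_1(r+\lambda)^n,\mu\}\le Ch\lambda r^{n-1}$ on $[0,R]$. The second estimate in \eqref{origin} follows from $\int_0^Ru\dd r=R^{1-n}\mu+(n-1)\int_0^Rr^{-n}w\dd r$ by splitting the integral at $\lambda$ and $a$. Furthermore, \eqref{cone} gives $u^*(x,\rho)\le C\min\{h\rho^n,h\lambda\rho^{n-1},\mu\}$ for all $x$ and $\rho$. Now \eqref{P3} yields the third estimate in \eqref{origin}, while \eqref{P1} and \eqref{zrough} yield $|\nabla v|\le Ch\lambda\ell^2$.

\emph{Step 3: The pointwise bound.}
Let $r=|x|\le a/4$, $t\le t_0$ and $\rho\defs\lambda\ell^{-7}$. On $Q\defs B_1(0)\times(-1,0]$ consider
\[
 \hat u(y,s)\defs h^{-1}u(x+\rho y,t+\rho^2h^{1-m}s),
\]
as long as the time argument is nonnegative. It solves $\hat u_s=\nabla\cdot(\hat D\nabla\hat u-F)$, where $\hat D=h^{1-m}D(u)$ lies between two positive constants on $\{\hat u\ge1\}$, and
\[
 |F|=\rho h^{-m}S(u)|\nabla v|\le C\ell^{-5}\lambda^2h^{q+1-m}=C/\ell.
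\]
By \eqref{cone} and \eqref{bar},
\[
 \int_{B_1(0)}\hat u(\cdot,s)\le C\eps\frac{h_1(r+\lambda)}{h\rho}\Big(\frac{r+\lambda}{r+\rho}\Big)^{n-1}\le C\eps\ell^{7n}=C/\ell.
\]
Since $u_0\le h$, the function $g\defs(\hat u-1)_+^2$ can be extended by zero to all of $Q$. After redefining $\hat D\defs1$ on $\{g=0\}$, it is a weak subsolution of
\[
 g_s=\nabla\cdot\big(\hat D\nabla g-2\sqrt g\,F\big)+C\ell^{-2}.
\]
The local boundedness estimate for subsolutions of uniformly parabolic equations \cite[Theorem~6.17]{Li} gives $g(0,0)\le C(\|g\|_{L^2(Q)}+\|\sqrt g\,F\|_{L^\infty(Q)}+\ell^{-2})=o(1)$.
\end{proof}

To see that the shell is compressed, we treat $(m,q)\ne(1,1)$ first. Set
\[
 b\defs\max\{1,B\},\qquad s\defs bh^qt,\qquad W(\xi,s)\defs\frac w\mu,\qquad Z(\xi,s)\defs\frac z{b\mu}.
\]
The next lemma says that the drift hardly moves the inner edge of the shell inwards, whereas it does move the outer part.

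\begin{lemma}\label{lm:drift}
Let $(m,q)\ne(1,1)$. There is $c_1\in(0,1)$ such that, if $a$ is small and $t_0=t_*$, the following holds for $r\le2a$ and $s\le\ell$:
\begin{enumerate}
 \item[(i)] $|Z|\le2$;
 \item[(ii)] $Z\ge-W-o(1)$ if $\xi\le0$;
 \item[(iii)] $Z\le-c_1$ if $\frac1{2A}\le\xi\le\ell$, $W\ge\frac34$ and $s\ge\frac1\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case 1: $m\ge1$.}
Here $b=B=\ell^2$ and $t/\lambda^2\le\ell^{-5}h^{1-m}=o(1)$. Since $|(\cL-1)z^0(\cdot,0)|\le CB\mu/\lambda^2$, comparison gives $|z^0(\cdot,t)-z^0(\cdot,0)|\le CB\mu t/\lambda^2$. With \eqref{zrough}, we obtain $Z=-\int_{-\infty}^\xi\chi+o(1)$, which implies all three claims.

\emph{Case 2: $m<1$.}
Here $b=1$ and $v_0=0$. Let $y^0(r,t)\defs\int_0^r\rho^{n-1}\ure^{t\Delta}u_0\dd\rho$ and $y^1\defs r^{n-1}\partial_r\cP\Phi(u)$. Then $y^0_t=\cL y^0$ and
\[
 z_t=\cL(z+w)-z,\qquad w_t=r^{n-1}\Phi(u)_r-S(u)z,\qquad y^1_t=\cL y^1-y^1+r^{n-1}\Phi(u)_r.
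\]
Hence $y\defs z+w-y^1$ solves
\begin{equation}\label{yeq}
 y_t=\cL y+y^1-(1+S(u))z
\end{equation}
and has the same initial and boundary values as $y^0$.

We have $\Phi(u)\le u$, so $|y^1|+|z|\le C\mu\ell$ by \eqref{zrough}. We also have $\Phi(u)\le\ell^{-2}u+\ell^{2/(1-m)}$. Splitting $\Phi(u)$ accordingly and using \eqref{zrough}, \eqref{P3} and \eqref{negl}, we get
\[
 |y^1|\le C\mu/\ell+C\ell^{2/(1-m)}a^{n-1}\sqrt{t_*}=o(1)\mu\qquad\text{for }r\le2a.
\]
Distinguishing whether $u\le\ell^{-7/q}h$ or not, we further see that on $[0,R]$,
\[
 |y^1-(1+S(u))z|\le C\mu\ell\big(\ell^{-7}h^q+\ell^{7/q}h^{q-1}u\big).
\]
The solution operator of $Y_\tau=\cL Y$ with zero boundary values is
\[
 Q_\tau Y(r)=\int_0^r\rho^{n-1}\ure^{\tau\Delta}(\rho^{1-n}Y')\dd\rho=-\int_0^RY\,\partial_\rho\ure^{\tau\Delta}\mathbf 1_{B_r(0)}\dd\rho.
\]
It is a contraction in $L^\infty$ by the maximum principle, and \eqref{gauss} gives $\|Q_\tau Y\|_{L^\infty}\le C\tau^{-1/2}\|Y\|_{L^1((0,R))}$ for $\tau\le1$. Duhamel's formula and \eqref{origin} therefore yield
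\[
 |y-y^0|\le C\mu\big(\ell^{-1}+\ell^{1+7/q}h^q\lambda\sqrt{t_*}\big)=o(1)\mu,
\]
because $h^q\lambda\sqrt{t_*}=\ell^{9/2}h^{(m-1)/2}$ is negligible. Thus $Z=y^0/\mu-W+o(1)$ for $r\le2a$. As $0\le y^0\le\mu$, (i) and (ii) follow.

The function $E(r,t)\defs(4\pi t)^{-1/2}\int_{-\infty}^{r-a}\ure^{-\rho^2/(4t)}\dd\rho$ satisfies $E_t=E_{rr}\ge\cL E$. Comparison gives $y^0\le\mu(\frac1{10}+E)$ for $t\le t_*$. At the points in (iii) we have $r-a\le\ell\lambda$ and $t\ge h^{-q}/\ell$, so $(r-a)/\sqrt t\le\ell^{7/2}h^{(m-1)/2}=o(1)$. Hence $Z\le\frac35-\frac34+o(1)$ there.
\end{proof}

\begin{lemma}\label{lm:compress}
If $(m,q)\ne(1,1)$, then $t_0<t_*$ for all small $a$.
\end{lemma}
\begin{proof}
Suppose that $t_0=t_*$ along a sequence $a\to0$. Put $p\defs W_\xi=u/h\in[0,A]$ and $\beta\defs\min\{1,m+1\}>0$. Since $h^{-q}S(hp)\to p^q$ uniformly, \eqref{weq} and Lemma~\ref{lm:drift}(i) give, for $r\le2a$ and $s\le\ell$,
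\[
 W_s=\mathcal DW_{\xi\xi}-p^qZ+o(1),\qquad0\le\mathcal D\defs\frac{(r/a)^{2n-2}}{b\ell^4}h^{1-m}D(hp)\le C\ell^{-4}p^{\beta-2}.
\]
Both barriers below are built from $\psi(\zeta)\defs(1-\zeta)^{-\beta}$, $\zeta\le0$, which satisfies $\psi''\le C(\psi')^{2-\beta}$. At an interior contact point, $p$ equals the slope of the barrier. Therefore $\mathcal D$ times the second derivative of the barrier is $o(1)$ there.

\emph{Step 1: $W(0,s)=o(1)$ on bounded intervals of $s$.}
Fix such an interval and $\eps>0$. For $\xi\le0$ let
\[
 \overline W\defs\eps\ure^{3A^qs}+\eps\psi\Big(\frac{2A\xi}{\beta\eps}\Big).
\]
We have $W<\overline W$ at $s=0$ and at $r=0$. A first contact cannot take place at $\xi=0$, where $\overline W_\xi=2A>p$. At an interior first contact, Lemma~\ref{lm:drift}(ii) would give
\[
 3A^q\eps\ure^{3A^qs}\le W_s\le A^q\overline W+o(1)\le2A^q\eps\ure^{3A^qs}+o(1),
\]
which is false for small $a$. Hence $W(0,s)\le2\eps\ure^{3A^qs}$, and $\eps$ was arbitrary.

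\emph{Step 2: A subsolution travelling inwards.}
Fix $k>0$ with $k\beta10^{-1-1/\beta}>A$ and $\psi(-k)\le\frac1{10}$, and let $c\defs c_161^{-q}/(2A)$. For $s\le3/c$, $\xi\ge2-cs$ and $r\le2a$ set
\[
 \underline W\defs\frac{19}{20}-\psi\big(-k(\xi+cs-2)\big)-\frac{cs}{60}-(A+2A^q)\min\Big\{s,\frac1\ell\Big\}.
\]
We have $\underline W<W$ at $s=0$, at $\xi=2-cs$ and, by \eqref{origin}, at $r=2a$. Consider an interior point of first contact. There $p=k\beta\psi^{1+1/\beta}\le A$, so $\psi<\frac1{10}$ and $W\ge\frac45-o(1)\ge\frac34$. By Step~1 and $W_\xi\le A$, this forces $\xi\ge\frac1{2A}$. Comparing left time derivatives, we find
\[
 cp-\frac c{60}-(A+2A^q)\mathbf 1_{\{s\le1/\ell\}}\ge-p^qZ-o(1).
\]
For $s\le\frac1\ell$, this contradicts $|Z|\le2$. For $\xi\ge\ell$, it is impossible because $p=o(1)$. In the remaining case, Lemma~\ref{lm:drift}(iii) gives $cp-\frac c{60}\ge c_1p^q-o(1)$. Then $p\ge\frac1{61}$, so $cA\ge c_161^{-q}-o(1)$, contrary to the choice of $c$.

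Thus $W(0,\frac3c)\ge\underline W(0,\frac3c)\ge\frac45-o(1)$, which contradicts Step~1.
\end{proof}

For the classical system with $v_0=0$ we use the energy instead, in a variant of Levine's concavity argument \cite{Le}.

\begin{lemma}\label{lm:classical}
If $m=q=1$, then $t_0<t_*$ for all small $a$.
\end{lemma}
\begin{proof}
Suppose that $t_0=t_*$ along a sequence $a\to0$. Now $\lambda^2=\ell^4/h$ and $t_*=\ell\lambda^2$. Let $\cM\defs\intom u_0$. For $t\le t_*$ we have $v\le Aht$, $\intom v\le\cM t$ and $\intom u^2\le Ah\cM$. Testing the second equation with $-\Delta v$ gives $\int_0^t\intom|\Delta v|^2\le Ah\cM t$. Hence the identity
\[
 \ddt\intom uv=\intom u|\nabla v|^2+2\intom u\Delta v-\intom uv+\intom u^2
\]
implies
\begin{equation}\label{flux}
 \int_0^t\intom u|\nabla v|^2\le Ch\cM t.
\end{equation}
Testing the equation for $v_r$ with $v_r^3$ yields
\[
 \frac14\ddt\intom v_r^4+3\intom v_r^2v_{rr}^2+(n-1)\intom\frac{v_r^4}{r^2}\le-\intom u\Big(3v_r^2v_{rr}+\frac{n-1}rv_r^3\Big).
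\]
By Young's inequality and \eqref{flux}, $\intom|\nabla v|^4\le C\int_0^t\intom u^2|\nabla v|^2\le Ch^2\cM t$. Since $\intom|\nabla v|\le C\cM\sqrt t$ by \eqref{gauss}, interpolation gives $\intom|\nabla v|^2\le C\cM(ht)^{2/3}$.

The usual energy inequality reads
\[
 \ddt\intom\Big(\frac12|\nabla v|^2+\frac12v^2-uv+u\ln u\Big)\le-\intom v_t^2.
\]
By $u_0\le h$ and Jensen's inequality, $\intom u_0\ln u_0-\intom u\ln u\le C\ell\cM$. As $v_0=0$, the function $I(t)\defs\intom v^2$ thus satisfies $I/t\le\int_0^t\intom v_t^2\le\intom uv+C\ell\cM$. Inserting this into $\frac12I'=\intom uv-\intom|\nabla v|^2-I$, we obtain
\begin{equation}\label{concave}
 \Big(\frac{\ure^{2t}I}{t^2}\Big)'\ge-C\cM\,\frac{\ell+(ht)^{2/3}}{t^2}.
\end{equation}

Let $t_1\defs\ell^{3/2}/h$ and $\varphi\defs u_0/h$, so that $|\nabla^k\varphi|\le C\lambda^{-k}$ for $k\le2$. For $t\le t_1$, the first equation and \eqref{flux} give
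\[
 \Big|\intom(u-u_0)\varphi\Big|\le C\cM\Big(\frac t{\lambda^2}+\frac{\sqrt h\,t}\lambda\Big)=o(1)\cM.
\]
Consequently, $\ddt\intom v\varphi=\intom u\varphi+\intom v(\Delta\varphi-\varphi)=(\int_\R\chi^2+o(1))\cM$ for $t\le t_1$. Since $\intom\varphi^2\le\cM/h$, the Cauchy--Schwarz inequality shows that $I(t_1)\ge h\cM t_1^2/C$.

The integral of the right-hand side of \eqref{concave} over $(t_1,\infty)$ is $O(\ell^{-1/2})h\cM$. Therefore also $I(t_*)\ge h\cM t_*^2/C$. On the other hand, $v=\cP u$, and \eqref{origin} gives
\[
 I(t_*)\le Ch\lambda\sqrt{t_*}\cdot\cM t_*=C\ell^{-1/2}h\cM t_*^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
For small $a$, Lemmas~\ref{lm:compress} and~\ref{lm:classical} show that $u(x,t_0)=Ah$ for some $x\in\ombar$. By Lemma~\ref{lm:origin}, $|x|>a/4$. Hence $|x|^\alpha u(x,t_0)\ge8^{-\alpha}AL$, and $A\ge2$ was arbitrary.
\end{proof}

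\appendix
\section{Blow-up away from the origin}
\begin{proof}[Proof of Proposition~\ref{pr:sphere}]
Here $S=u$ and $m<0$, so that $D\le\frac1{1+u}$ and $0\le\Phi\le\frac1{|m|}$. Fix $\mu\defs6R^{n-1}/\sqrt{|m|}$. Let $v_0=0$, and let $u_0\ge0$ be smooth, radial and supported in $\{\frac R2\le r\le\frac R2+\eps\}$, with $w(R,0)=\mu$. No constant below depends on $\eps\in(0,\frac R4)$.

\emph{Step 1: Boundedness near the origin.}
Consider times $t<\min\{1,\tmax\}$ up to which $u\le3\ure^4$ in $B_{R/8}(0)$. Define $y^1$ and $y$ as in the proof of Lemma~\ref{lm:drift}. By \eqref{P3} there is $C_1$ with $w+|y^1|\le C_1r^{n-1}$. Equation \eqref{yeq} reads
\[
 y_t=\cL y-(1+u)(y-w)-uy^1,
\]
so comparison gives $|y|\le C_1r^{n-1}$. Hence $|\nabla v|\le2C_1$. Moreover, $v\le C\sqrt t$ by \eqref{cone} and \eqref{P3}, so $v\le1$ for $t\le t_1$ if $t_1>0$ is small.

Let $\vartheta(u)\defs\int_1^u\frac{1-D(\rho)}\rho\dd\rho$. For $u\ge1$ we have $\ln u-1\le\vartheta\le\ln u$ and $\frac1{2u}\le\vartheta'\le\frac1u$, as well as $|\vartheta'D'-D\vartheta''|\le CD/u^2$. The function $\Theta\defs\vartheta(u)+v$ solves
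\[
 \Theta_t=D\Delta\Theta+(\vartheta'D'-D\vartheta'')|\nabla u|^2-\vartheta'\nabla u\cdot\nabla v-v+u.
\]
We compare it with $3-\ln\varphi$ on the set where $\varphi\defs1-16r^2/R^2-kt$ is positive. Initially $\Theta<0$ on this set. At a point of first contact we have $\ure^2/\varphi\le u\le\ure^4/\varphi$, and hence
\[
 D\le\varphi,\qquad\Delta\Theta\le\frac C{\varphi^2},\qquad\frac{|\nabla u|}u\le2(|\nabla\Theta|+|\nabla v|)\le\frac C\varphi.
\]
This leads to $k/\varphi\le\Theta_t\le C/\varphi$ with $C$ independent of $k$. For a large fixed $k$ there is thus no contact. If also $t_1\le\frac1{4k}$, we obtain $u\le2\ure^4$ in $B_{R/8}(0)$. By continuity, all these bounds hold for all $t<\min\{t_1,\tmax\}$.

\emph{Step 2: Blow-up.}
Suppose that $\tmax>t_1$. Let $G''=D/u$ and $G(1)=G'(1)=0$, so that $0\le G\le C(1+u)$. The energy inequality, with $G(u)$ in place of $u\ln u$, and the bound $v\le1$ give $\int_0^{t_1}H\le C$ for $H(t)\defs\intom(v_t+v)^2$.

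Set $J(t)\defs\int_0^Rr^{n-1}w(\mu-w)\dd r$. Using $(z+w)_r=r^{n-1}(v_t+v)$ and integrating by parts, we find
\begin{align*}
 J'&=\int_0^R(\mu-2w)r^{2n-2}\Phi(u)_r\dd r-\int_0^R(\mu-2w)w_r\big((z+w)-w\big)\dd r\\
 &\le\frac{3\mu R^{2n-2}}{|m|}+\int_0^Rr^{n-1}w(\mu-w)(v_t+v)\dd r-\frac{\mu^3}6\\
 &\le-\frac{\mu^3}{12}+C\sqrt{HJ}\le-\frac{\mu^3}{24}+CHJ.
\end{align*}
Since $J(t_1)\ge0$, Gr\"onwall's inequality yields $J(0)\ge t_1/C$. But $J(0)\le C\eps$. Hence $\tmax\le t_1$ for small $\eps$.
\end{proof}

\end{document}
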